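\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}
\newcommand{\RR}{\mathbb{R}}

\title{Plattenbauten: Nearly Square Rectangles,\\ Proper Contacts, and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felsner, Knauer, and Ueckerdt showed that every 3-colorable planar graph is the touching graph of non-coplanar axis-aligned rectangles in $\RR^3$. We prove that all rectangles can be taken arbitrarily close to squares. We also show, by a counterexample with 86 vertices, that one cannot require every contact to be a full side of a rectangle. This settles a question left open by these authors.

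Further, we characterize in every dimension $d$ the touching graphs of the walls of generic dissections of a box into boxes. A closed $d$-manifold with $n$ vertices that is glued from cross-polytopes has at least $2(d-1)(n-d)$ edges, and the touching graphs are exactly the cases of equality. For $d=3$ this removes the edge orientation and the choice of outer vertices from the known characterization.

\medskip\noindent\textbf{Keywords:} Touching graphs, planar graphs, floorplans, lower bound theorem
\end{abstract}

\section{Introduction}

Contact representations translate planarity into geometry. A basic instance is that the planar bipartite graphs are the touching graphs of horizontal and vertical segments in $\RR^2$~\cite{FOP,HNZ}. In this model the quadrangulations correspond to dissections of a rectangle into rectangles, see~\cite{Felsner}. Once a representation is known to exist, one asks how much control there is over shapes and contacts. For example, planar graphs are contact graphs of boxes in $\RR^3$~\cite{Thomassen}, and even of cubes if degenerate contacts are admitted~\cite{FF}.

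Felsner, Knauer, and Ueckerdt~\cite{FKU} carried the segment model over to space. A \emph{Plattenbau} is a finite family of axis-aligned rectangles in $\RR^3$ with disjoint relative interiors. Two rectangles are adjacent in its \emph{touching graph} if one contains an interior point of the other. A Plattenbau is \emph{generic} if no two rectangles are coplanar, \emph{proper} if any two touching rectangles meet in a full side of one of them, and \emph{boxed} if it dissects a box into boxes.

There are two main theorems in~\cite{FKU}. The first gives every 3-colorable planar graph a generic representation, without a bound on the shape of the rectangles. The conference version~\cite{WG} claimed proper representations, but~\cite{FKU} reports a mistake in the proof and leaves that statement open. The second theorem characterizes the touching graphs of generic boxed Plattenbauten in $\RR^3$ through the existence of a suitable edge orientation. We strengthen both theorems and decide the question about proper representations.

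\paragraph*{Our Results and Organization of the Paper.}
Section~\ref{sec:types} contains the definitions, in arbitrary dimension, and two observations. Section~\ref{sec:planar} treats planar graphs. The \emph{aspect ratio} of a rectangle is its longer side length divided by the shorter one.

\begin{restatable}{theorem}{SQUARE}\label{thm:square}
For every $\varepsilon>0$, every 3-colorable planar graph is the touching graph of a generic Plattenbau in which all rectangles have aspect ratio less than $1+\varepsilon$ and non-adjacent vertices have disjoint rectangles.
\end{restatable}

Proper contacts, in contrast, cannot be guaranteed, even when arbitrary shapes and coplanar rectangles are allowed.

\begin{restatable}{theorem}{PROPER}\label{thm:proper}
There is a 3-colorable planar triangulation with 86 vertices that is not the touching graph of any proper Plattenbau.
\end{restatable}

In Section~\ref{sec:boxed} we turn to boxed Plattenbauten in $\RR^d$. A \emph{$d$-octahedration} is, roughly, a closed connected $d$-manifold glued from $d$-dimensional cross-polytopes, its \emph{cells}. The precise definition also allows certain singularities. Examples are the $(d-2)$-fold suspensions of quadrangulations of the 2-sphere.

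\begin{restatable}{theorem}{BOXED}\label{thm:boxed}
Let $d\ge2$. Every $d$-octahedration with $n$ vertices has at least $2(d-1)(n-d)$ edges. For a graph $G$ with $n$ vertices the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $G$ is the touching graph of a generic boxed Plattenbau in $\RR^d$;
\item $G$ is the graph of a $d$-octahedration and has exactly $2(d-1)(n-d)$ edges;
\item $G$ is the graph of an iterated connected sum of $(d-2)$-fold suspensions of spherical quadrangulations.
\end{enumerate}
Moreover, any cell of the octahedration in (b) can be prescribed as the outer box.
\end{restatable}

Already for $d=3$ this says more than was known.

\begin{corollary}\label{cor:three}
Let $G$ be a connected graph with $n$ vertices such that
\begin{enumerate}[label=(Q\arabic*),nosep,leftmargin=3em]
\item every neighborhood $N(v)$ induces a spherical quadrangulation $SQ(v)$, and
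\item for every edge $uv$, the cyclic orders of $N(u)\cap N(v)$ around $u$ in $SQ(v)$ and around $v$ in $SQ(u)$ are opposite.
\end{enumerate}
Then $G$ has at least $4n-12$ edges, with equality if and only if $G$ is the touching graph of a generic boxed Plattenbau in $\RR^3$.
\end{corollary}

In addition to these hypotheses, \cite[Theorem~2]{FKU} requires an outer octahedron and an orientation in which the out-neighbors of each vertex induce a 4-cycle. These data force $4n-12$ edges. Corollary~\ref{cor:three} shows that this number alone suffices. It cannot be dropped, as the 24-cell with its 24 vertices and 96 edges shows.

\section{Types of Plattenbauten}\label{sec:types}

A \emph{panel} in $\RR^d$ is a product $R=I_1(R)\times\dots\times I_d(R)$ of compact intervals of which exactly one, say $I_i(R)$, is a single point. We call $i$ the \emph{direction} and this point the \emph{position} of $R$. A panel has $2(d-1)$ \emph{sides}, one for each end of its other intervals. Interiors are always relative interiors.

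A \emph{Plattenbau} in $\RR^d$ is a finite family of panels with disjoint interiors. It is \emph{generic} if panels of the same direction have different positions. We write $R\to R'$ if $R\ne R'$ and $R$ contains an interior point of $R'$. These arcs are the edges of the touching graph. The following is immediate from the product structure.

\begin{observation}\label{obs:arc}
Let $R,R'$ be panels of directions $i,j$. They have disjoint interiors and satisfy $R\to R'$ if and only if $i\neq j$, the position of $R$ is interior to $I_i(R')$, the position of $R'$ is an end of $I_j(R)$, and $I_k(R)\cap I_k(R')$ has positive length for all $k\ne i,j$.
\end{observation}

In particular, each edge is oriented in only one way, and the directions form a proper coloring.

A Plattenbau is \emph{boxed} if $2d$ \emph{outer} panels are the facets of a box that contains all other (\emph{inner}) panels, and all regions into which this box is cut are open boxes. These regions are the \emph{rooms}. As in~\cite{FKU}, non-parallel outer panels are adjacent by convention. We leave these edges unoriented. In the generic case every facet of a room lies in a single panel, a \emph{wall} of the room.

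\begin{observation}\label{obs:boxed}
In a generic boxed Plattenbau with $n$ panels, every side of an inner panel $R$ is contained in a panel $R'$ with $R\to R'$. The touching graph has $2(d-1)(n-d)$ edges and no directed triangle.
\end{observation}

\begin{proof}
Let $R$ have direction $i$, and consider its side at an end $b$ of $I_j(R)$. Near a generic point of this side the only panels are $R$ and possibly the panel $R'$ of direction $j$ and position $b$. Unless the point is interior to $R'$, some room has a reflex angle there. This proves the first statement.

Hence inner panels have outdegree $2(d-1)$, while outer panels have no outgoing arc. This gives $2(d-1)(n-2d)+2d(d-1)$ edges, as claimed. Finally, suppose $R\to R'\to R''\to R$, and let $k$ be the direction of $R''$. Then $I_k(R)\subseteq I_k(R')$, but the position of $R''$ is interior to the first interval and an end of the second.
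\end{proof}

\section{Planar 3-Colorable Graphs}\label{sec:planar}

We start with the positive result.

\SQUARE*

Every 3-colorable planar graph is an induced subgraph of a 3-colorable triangulation~\cite[Section~3]{FKU}. So let $T$ be a plane triangulation with $n$ vertices, properly colored with $1,2,3$, and let $o_i$ be the outer vertex of color $i$. We first represent $o_i$ by the quadrant $Q_i=\{x\ge0: x_i=0\}$.

A \emph{corner representation} of $T$ assigns to each inner vertex a rectangle in $[0,\infty)^3$ of aspect ratio less than $1+\varepsilon$ whose direction is the color of the vertex. The positions have to be positive and distinct within each direction. For any two vertices that are not both outer, the assigned sets have to touch (with disjoint interiors) if the vertices are adjacent, and to be disjoint otherwise.

The plan is as follows. If $T$ has no separating triangle, a linear system yields a configuration of squares that may be degenerate. A dimension count shows that a small perturbation removes all degeneracies. Separating triangles are handled afterwards by induction.

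\subsection{Representations without Separating Triangles}

Assume that $n>3$ and that $T$ has no separating triangle. Color the faces black and white so that adjacent faces differ and the outer face is black. There are $n-2$ faces of each color. An edge has \emph{type} $i$ if neither of its ends has color $i$.

A \emph{placement} is a map $c:V(T)\to\RR$ that vanishes on $o_1,o_2,o_3$. It assigns to a face $t$ with vertices $v_1,v_2,v_3$, indexed by color, the point $p(t)=(c(v_1),c(v_2),c(v_3))$. The points of the two faces at an edge of type $i$ differ at most in coordinate $i$. The points of the inner black faces are called \emph{saddles}.

For $x,y\in\RR^3$ we write $x\le y$ or $x<y$ if the inequality holds in every coordinate, and we put $\ell(x)=x_1+x_2+x_3$. A face $t$ \emph{sees} a point $q$ if $p(t)<q$ or $p(t)>q$. The point $q$ is \emph{general} if $q_i\neq c(v)$ for all $i$ and all $v$ of color $i$. It is \emph{free} if it is general and no inner black face sees it.

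\begin{lemma}\label{lem:see}
A general point $q$ is seen by equally many black and white faces. In particular, a free point $q$ is seen by at most one white face, and if it is seen by one, then $q>0$ or $q<0$.
\end{lemma}

\begin{proof}
Mark a vertex $v$ of color $i$ if $c(v)>q_i$, and consider the edges with exactly one marked end. A face has no such edge if it sees $q$, and two otherwise. Every edge lies in one black and one white face, and there are equally many faces of both colors. This gives the first statement. The second follows since the point of the outer face is $0$.
\end{proof}

\begin{lemma}\label{lem:system}
There is a placement with $\ell(a)=1$ for all saddles $a$.
\end{lemma}

\begin{proof}
These are $n-3$ linear equations in $n-3$ unknowns, so it suffices to show that a solution $c$ of the homogeneous system is zero. For such $c$, no black face sees a point of the plane $\ell=0$. A white face $t$ with $\ell(p(t))\ne0$ would see a general point of this plane, contrary to Lemma~\ref{lem:see}. So $\ell(p(t))=0$ for all faces. Then adjacent faces have equal points, and $c=0$.
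\end{proof}

Fix $0<\eta<1$ with $1/(1-\eta)<1+\varepsilon$, and let $e_1,e_2,e_3$ be the unit vectors. A placement is \emph{admissible} if any two distinct points $a,b$ among the saddles and $e_1,e_2,e_3$ satisfy
\begin{equation}\label{eq:adm}
|\ell(a)-\ell(b)|<\eta\,\|a-b\|_\infty .
\end{equation}
Then these points form an \emph{antichain}: $a-b$ has both a positive and a negative coordinate. Different faces are allowed to have the same point, so the placement of Lemma~\ref{lem:system} is admissible.

\begin{proposition}\label{prop:generic}
There is an admissible placement that is positive on the inner vertices and injective on each color class.
\end{proposition}

\begin{proof}
Choose an admissible placement $c$ for which the number $s$ of distinct saddles is maximum. For a saddle $a$, let $U_a$ be the set of inner faces, black or white, with point $a$. Let $\partial U_a$ be the set of edges that lie in exactly one face of $U_a$. This is a non-empty subgraph with even degrees, so it has at least three edges. If the black face of an edge of type $i$ in $\partial U_a$ belongs to $U_a$, then its white face has the point $a+re_i$ with $r\neq0$. We call such an edge \emph{regular}, and the sign of $r$ is its \emph{sign}.

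\begin{claim}\label{cl:boundary}
All edges of $\partial U_a$ are regular, and no two of them have the same type and sign. Moreover, $a\ge0$ and $a\notin\{e_1,e_2,e_3\}$.
\end{claim}

\begin{claimproof}
Take a regular edge of sign $\sigma$ and, say, of type 1. For small $\delta>0$, its white face sees $q=a+\sigma\delta(1,-1,-1)$. This point is free because the saddles form an antichain. By Lemma~\ref{lem:see} there is no second regular edge of this type and sign, and $q>0$ or $q<0$. If $q<0$ for arbitrarily small $\delta$, then $a\le0\le e_1$, which is impossible in an antichain. So $q>0$ for all small $\delta$, and $a\geq0$.

Now suppose that an edge of type $i$ in $\partial U_a$ is not regular. The point of its black face differs from $a$ at most in coordinate $i$. By the antichain property this face is the outer face. Then $a$ lies on the $i$-th axis, and hence $a=e_i$.

It remains to exclude $a=e_1$, say. In this case the condition $q>0$ permits only one regular edge, of type 1 and negative sign. The only possible non-regular edge is the outer edge of type 1. This contradicts $|\partial U_a|\ge3$.
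\end{claimproof}

The edges of type $i$ match the black faces with the white faces. So $\partial U_a$ has the same number $k(a)$ of edges of each type, namely the excess of black over white faces in $U_a$. By Claim~\ref{cl:boundary} we have $k(a)\in\{1,2\}$. If $k(a)=1$, then $\partial U_a$ is a triangle and $U_a$ consists of the faces inside it. This is not the outer triangle, since its edges are regular, and it is not separating. Hence $U_a$ is a single face. We will show that $k(a)=1$ for all $a$.

Consider the equivalence relation generated by relating two vertices of the same color whenever they lie on inner black faces with the same point. The placement $c$ is constant on each class. Let $m$ be the number of \emph{inner} classes, that is, classes without an outer vertex.

\begin{claim}\label{cl:dim}
We have $s\le m$.
\end{claim}

\begin{claimproof}
Let $W$ be the space of placements $c'$, with points $p'$, such that $\ell(p'(t))=\ell(p'(t'))$ whenever $t,t'$ are inner black faces with $p(t)=p(t')$. It is defined by $n-3-s$ equations, so $\dim W\ge s$. The placements that are constant on all classes form a space of dimension $m$. If $s>m$, then some $c'\in W$ has $p'(t)\neq p'(t')$ for such a pair $t,t'$.

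Consider $c+\delta c'$ for small $\delta>0$. Points that were distinct remain distinct and keep the strict inequality~\eqref{eq:adm}. By Claim~\ref{cl:boundary} this covers all pairs involving an $e_i$. For two saddles that used to coincide, the left side of~\eqref{eq:adm} is zero. So $c+\delta c'$ is admissible and has more than $s$ saddles, a contradiction.
\end{claimproof}

Let $\Lambda$ be an inner class, say of color 1. The saddles of $\Lambda$ are the points of the black faces with a vertex in $\Lambda$. They have the same first coordinate, so they are linearly ordered by increasing second and decreasing third coordinate. Call the first and the last one the \emph{ends} of $\Lambda$.

\begin{claim}\label{cl:ends}
Every inner class has two distinct ends. A saddle $a$ is an end of at most two inner classes, and of none if $k(a)=2$.
\end{claim}

\begin{claimproof}
Let $a$ be a saddle of $\Lambda$. An edge of type 2 in $\partial U_a$ has a vertex $v\in\Lambda$, and its white face has a point $a+re_2$. The edge of type 3 of this white face also contains $v$. As $v$ is an inner vertex, the black face across that edge is inner. Its point $a+re_2+r'e_3$ is a saddle of $\Lambda$, which comes after $a$ if $r>0$ and before $a$ if $r<0$. In the same way, an edge of type 3 in $\partial U_a$ yields a saddle before $a$ if its sign is positive and after $a$ if it is negative.

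So $\Lambda$ has at least two saddles, and $a$ is not an end of $\Lambda$ if $\partial U_a$ has edges of types 2 and 3 with equal signs. Now $a$ is a saddle of exactly one class of each color. Some two of the three types share a sign, and if $k(a)=2$, then any two do.
\end{claimproof}

Claims~\ref{cl:dim} and~\ref{cl:ends} give $2s\le 2m\le2\,|\{a:k(a)=1\}|$. Thus $k(a)=1$ for all $a$, so the points of the inner black faces and $e_1,e_2,e_3$ are all distinct. Consequently every placement close to $c$ is admissible. Since $c\ge0$ by Claim~\ref{cl:boundary}, it suffices to increase $c$ by small generic amounts at the inner vertices.
\end{proof}

\begin{proposition}\label{prop:corner}
The triangulation $T$ has a corner representation.
\end{proposition}

\begin{proof}
Take $c$ from Proposition~\ref{prop:generic}. For an inner vertex $v$, let $R_v$ be the bounding box of the points of the black faces at $v$. It has position $c(v)$, and for each other color $j$ the interval $I_j(R_v)$ is spanned by the values of the neighbors of color $j$. There are at least two such neighbors, so $R_v$ is a rectangle. The saddles at $v$ form an antichain in a plane, so two of them are opposite corners of $R_v$. By~\eqref{eq:adm}, the side lengths $\alpha\ge\beta$ satisfy $\alpha-\beta<\eta\alpha$. Hence $\alpha/\beta<1+\varepsilon$.

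By symmetry it is enough to discuss inner vertices $u$ and $v$ of colors 1 and 2. Put $x=c(u)$ and $y=c(v)$.

\begin{claim}\label{cl:cross}
It is impossible that $x$ is interior to $I_1(R_v)$ and $y$ is interior to $I_2(R_u)$.
\end{claim}

\begin{claimproof}
Suppose both hold. List the neighbors of $u$ of color 2 cyclically as $v_1,\dots,v_k$, in such a way that the edge at $u$ between $uv_j$ and $uv_{j+1}$ has $v_j$ on its black face and $v_{j+1}$ on its white face. For some $j$ we have $c(v_j)<y\le c(v_{j+1})$. The corresponding black face has a point $(x,c(v_j),z)$, and the white face $t_u$ has the point $(x,c(v_{j+1}),z)$.

Among the saddles $a$ with $a_1\le x$, $a_2\le y$ and $(a_1,a_2)\ne(x,y)$, choose $a^*$ with the least third coordinate $h$. Then $z\ge h$, so $p(t_u)\ge(x,y,h)$. In the same way there is a white face $t_v$ at $v$ with $p(t_v)\ge(x,y,h)$. Both faces see $q=(x-\delta,y-\delta,h-\delta)$. For small $\delta>0$ this point is free: a saddle below $q$ contradicts the choice of $h$, and a saddle above $q$ would dominate $a^*$ and differ from it. By Lemma~\ref{lem:see} we get $t_u=t_v$.

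Hence $v=v_{j+1}$, and the predecessor of $v$ in the list has a value less than $y$. The same argument with all inequalities reversed shows that this value is greater than $y$.
\end{claimproof}

If $R_u$ and $R_v$ intersect, then by Claim~\ref{cl:cross} the position of one is an end of an interval of the other. So their interiors are disjoint, and $u,v$ are adjacent because $c$ is injective on color classes.

Conversely, let $u,v$ be adjacent. Then $x\in I_1(R_v)$ and $y\in I_2(R_u)$, and $I_3(R_u)\cap I_3(R_v)$ contains the values of two common neighbors. By Observation~\ref{obs:arc} the rectangles touch, unless both $x$ and $y$ are ends. In that case we prolong $I_2(R_u)$ slightly beyond $y$, which gives $R_v\to R_u$. No other vertex of color 2 has position $y$, so the other contacts are unaffected. Disjointness and the bound on the aspect ratio survive small changes.

Finally, $R_v$ meets $Q_i$ exactly if $v$ is adjacent to $o_i$, and then $R_v\to Q_i$.
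\end{proof}

\subsection{Representations in the Presence of Separating Triangles}

We show by induction that every $T$ has a corner representation. This is trivial for $n=3$, and Proposition~\ref{prop:corner} covers the other cases without a separating triangle. So let $\Delta$ be a separating triangle, and take corner representations of the triangulations $T_{\rm out}$ and $T_{\rm in}$ outside and inside $\Delta$.

In the representation of $T_{\rm out}$, the three sets representing $\Delta$ intersect pairwise. Being products of intervals, they have a common point $p$, and by genericity no other rectangle contains $p$. For each $k$, the $k$-th intervals of the two sets of direction different from $k$ share a segment that starts at $p_k$. These three segments span a small box with corner $p$ whose three facets at $p$ lie in the sets representing $\Delta$. Reflect the inner rectangles of $T_{\rm in}$ accordingly, scale them by a small common factor, and put them into this corner. Aspect ratios do not change, and the result is a corner representation of $T$.

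At the end, replace the quadrants by the squares
\[
\{0\}\times[-1,N]^2,\qquad [0,N+1]\times\{0\}\times[-1,N],\qquad [0,N]^2\times\{0\}
\]
with $N$ large. They touch pairwise, and Theorem~\ref{thm:square} is proved.\qed

\subsection{A Triangulation without a Proper Representation}

\PROPER*

\begin{proof}
All indices are taken modulo 6. Draw a hexagon $r_1\dots r_6$ inside an 18-cycle $a_1b_1a_1'\dots a_6b_6a_6'$ and add the edges $r_ib_i$. Put this graph on the northern hemisphere and its mirror image on the southern one. On the equator add vertices $m_1,\dots,m_6$, and join $m_i$ to both copies of $a_i$ and both copies of $a_i'$.

The resulting graph $B$ is bipartite and has 54 vertices. The $m_i$ have degree 4 and all other vertices have degree 3. The faces are twelve quadrangles $m_ia_ib_ia_i'$ and twenty hexagons, all bounded by induced cycles. Around $m_i$, quadrangles and hexagons alternate. Insert into each face $f$ a vertex, also called $f$, adjacent to all vertices of the face. This gives a 3-colorable triangulation $T$ with 86 vertices.

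Suppose that $T$ has a proper representation by rectangles $R_v$. The 3-coloring of $T$ is unique up to renaming, so we may assume that the faces of $B$ have horizontal and the vertices of $B$ have vertical rectangles. Let $z(f)$ be the height of $R_f$ and $Z(v)$ the height interval of $R_v$. If $u\to v$, then a full side of $R_u$ lies in $R_v$, and its interior lies in the interior of $R_v$. So each side serves at most one arc, and we obtain:
\begin{enumerate}[label=(\roman*),nosep]
\item A face has at most four out-neighbors. A vertex of $B$ has at most two out-neighbors in $B$.
\item If $u\to v$ in $B$, then $Z(u)\subseteq Z(v)$.
\item If $v$ lies on $f$, then $z(f)\in Z(v)$. We have $v\to f$ if $z(f)$ is an end of $Z(v)$, and $f\to v$ otherwise.
\end{enumerate}

Let $K$ be a strong component of the oriented graph $B$ that no arc enters. By (i) every vertex has an in-neighbor in $B$. So each vertex of $K$ has an in-neighbor and an out-neighbor in $K$, and hence at most one neighbor in $B-K$. By (ii) all vertices of $K$ have the same interval $Z$, and their neighbors in $B$ have intervals containing $Z$.

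Call a face $f$ that meets $K$ a \emph{lid} if $z(f)$ is an end of $Z$, and a \emph{shelf} otherwise. By (iii), a shelf has an arc to each of its vertices that is in $K$ or adjacent to $K$.

\begin{claim}
There is a lid.
\end{claim}

\begin{claimproof}
Suppose not. Then no hexagon has three consecutive vertices in $K$, as it would have five out-neighbors. If $m_i\in K$, then three of its four neighbors are in $K$, and this produces such a hexagon. So $K$ contains only vertices of degree 3. Each of them is consecutive with two of its neighbors in $K$ on some face, which must be a quadrangle. Since $m_i\notin K$, every vertex of $K$ is a copy of some $b_i$. But these copies are pairwise non-adjacent.
\end{claimproof}

\begin{claim}\label{cl:lid}
The vertex set of a lid is $K$.
\end{claim}

\begin{claimproof}
Let $v\in K$ lie on a lid $f$, and let $u\to v$ with $u\in K$. The vertical side of $R_u$ in $R_v$ ends at height $z(f)$, in an interior point of the side $R_v\cap R_f$ of $R_v$. This point is interior to $R_f$, so $u$ lies on $f$. By strong connectivity all of $K$ lies on $f$. Finally, $K$ contains a cycle and the boundary of $f$ is an induced cycle.
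\end{claimproof}

Thus $K$ is a directed facial cycle. It contains no $m_i$, which would have two neighbors in $B-K$. So $K$ is a hexagon $h_1\to\dots\to h_6\to h_1$, and $h_i\to g_i$ for the third neighbor $g_i$ of $h_i$. The second face $f_i$ at the edge $h_ih_{i+1}$ contains $g_i,h_i,h_{i+1},g_{i+1}$. By Claim~\ref{cl:lid} it is a shelf, so its four sides lie in the rectangles of these four vertices.

Now look from above, so that the vertices of $B$ become segments. The segment $h_i$ runs from $g_i$ to $h_{i+1}$, so it is a full side of the rectangle $f_i$. This rectangle extends from $h_i$ towards $g_{i+1}$. The segment $h_{i-1}$ ends in the interior of $h_i$, and $z(f_i)$ is interior to $Z(h_{i-1})$. Hence $h_{i-1}$ lies on the side of $h_i$ opposite to $g_{i+1}$. So does $h_{i+2}$, because $h_i$ ends in the interior of $h_{i+1}$, which runs from $g_{i+1}$ to $h_{i+2}$.

Consider the closed polygon whose corners are the six contact points $h_i\cap h_{i+1}$. We have shown that it turns the same way at both ends of each edge. But six equal turns by a right angle reverse the direction of travel, a contradiction.
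\end{proof}

\subsection{Comments on Related Work}

Up to notation, the linear system of Lemma~\ref{lem:system} is the one that Gon\c{c}alves~\cite{Goncalves}, following an approach of Felsner, used for segment representations with three slopes. Such systems also describe dissections into equilateral triangles~\cite{DHK}. It is sketched in~\cite[Section~3.3]{FKU} that Gon\c{c}alves' construction leads to Plattenbauten, without a statement about shapes. Rectangles spanned by two saddles and the patching into corners appear in~\cite{FKU}, the latter also in the work of Eppstein and Mumford~\cite{EM}. The additional difficulty in Theorem~\ref{thm:square} is that a rectangle which has collapsed to a point may have any aspect ratio after a small perturbation. Condition~\eqref{eq:adm} and the dimension count take care of this.

\section{Generic Boxed Plattenbauten and Octahedrations}\label{sec:boxed}

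We first make the terms of Theorem~\ref{thm:boxed} precise. A \emph{$k$-octahedron} is a complete $k$-partite graph $K_{2,\dots,2}$. Its parts are the \emph{antipodal pairs}, and the $0$-octahedron is empty. We write $*$ for the join of graphs.

Let $X$ be a finite non-empty family of $d$-octahedra, the \emph{cells}, with repetitions allowed. The graph of $X$ is the union of the cells. A \emph{simplex} is a possibly empty clique of a cell, and we say that the cell \emph{contains} it. A \emph{facet} is a simplex with $d$ vertices. The \emph{link} $X/\tau$ of a simplex $\tau$ arises from the cells containing $\tau$ by deleting the vertices of $\tau$ and their antipodes. We call $X$ a \emph{$d$-octahedration} if:
\begin{enumerate}[label=(O\arabic*),nosep,leftmargin=3em]
\item Every facet is contained in exactly two cells.
\item Any two cells containing a simplex $\tau$ are joined by a sequence of cells in which consecutive cells share a facet containing $\tau$.
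\item The graph of every vertex link is $(d-1)$-colorable.
\end{enumerate}
Links are again octahedrations, and the 2-octahedrations are the quadrangulations of closed connected surfaces. The axioms hold for every closed connected PL manifold glued from cross-polytopes whose simplices are determined by their vertices. Indeed, for $d\ge3$ its vertex links are simply connected, so a coloring of one cell of the link propagates consistently.

For a spherical quadrangulation $Q$ and a $(d-2)$-octahedron $S$, the \emph{$(d-2)$-fold suspension} of $Q$ has the cells $F*S$, where $F$ runs over the faces of $Q$. If the graphs of two octahedrations intersect exactly in a common cell $M$, their \emph{connected sum} consists of all their cells except the two copies of $M$.

\BOXED*

We begin with the implication (a)$\Rightarrow$(b).

\begin{proposition}\label{prop:nec}
Given a generic boxed Plattenbau, take the walls of each room as a cell, and the outer panels as one further cell. This is a $d$-octahedration whose graph is the touching graph.
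\end{proposition}

\begin{proof}
Two non-parallel walls of a room share a $(d-2)$-dimensional box, so one of them ends at the position of the other. By Observation~\ref{obs:boxed} they touch or are both outer. Hence the cells are $d$-octahedra. Every arc lies in a cell, as one sees by taking a room next to a generic point of the contact. The directions give (O3).

Since there is no directed triangle, every simplex with an inner panel has a \emph{source}, that is, an inner panel with arcs to all other members. The panels of a facet $\varphi$ meet in a point $p$ that lies in no other panel. If all of them are outer, then $\varphi$ belongs to one room and to the outer cell. Otherwise $p$ is a corner of the source $R$, and a room with walls $\varphi$ lies in one of the two orthants at $p$ next to $R$. The other panels of $\varphi$ contain sides of $R$ and extend to both sides of $R$. So near $p$ both orthants are enclosed by $\varphi$, and each gives exactly one such room. This proves (O1).

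For (O2), let $Z$ be a room with $\tau$ among its walls. Let $\varphi(Z)$ consist of $\tau$ and the lower walls of $Z$ in the directions missing from $\tau$. While $\varphi(Z)$ has a source $R\notin\tau$, move to the other room at $\varphi(Z)$. This replaces $R$ in $\varphi(Z)$ by a lower panel, so the process stops at some facet $\varphi$. If $\tau$ has an inner panel, then $\varphi-\tau$ consists of the panels at the lower sides of the source of $\tau$ in the missing directions. Otherwise $\varphi-\tau$ consists of lower outer panels, and $\varphi$ also lies in the outer cell. In both cases $\varphi$ depends only on $\tau$.
\end{proof}

The number of edges was determined in Observation~\ref{obs:boxed}, so (a) implies (b).

\subsection{The Lower Bound}

Let $X$ be a $d$-octahedration, $d\ge2$, with graph $G$, $n$ vertices and $e$ edges. For a graph $H$ put
\[
\delta(H)=|E(H)|-2|V(H)|+4,\qquad\text{so that}\qquad \delta(H\cup H')+\delta(H\cap H')=\delta(H)+\delta(H').
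\]
Suppose for now that $G$ has a proper $d$-coloring. Antipodes then have equal colors. Let $G_{ij}$ be the subgraph induced by the colors $i$ and $j$. A \emph{sheet} of $G_{ij}$ is the graph of a link $X/\sigma$, where $\sigma$ is a simplex that has exactly the other $d-2$ colors. The sheets cover $G_{ij}$.

Two sheets are \emph{adjacent} if their simplices $\sigma$ lie in a common cell. In this case they share a 4-cycle. By (O2) the family of all sheets is connected under adjacency. We always enumerate a connected family so that each sheet after the first is adjacent to an earlier one. The first sheet can be chosen freely.

\begin{lemma}\label{lem:grow}
Every sheet $L$ has $\delta(L)\geq0$, with equality only if it is spherical. If $H\subseteq G_{ij}$ shares at least three vertices with $L$, then $\delta(H)\le\delta(H\cup L)\le\delta(G_{ij})$.
\end{lemma}

\begin{proof}
The sheet quadrangulates a closed connected surface, say of Euler characteristic $\chi$, so $\delta(L)=4-2\chi$. Since $H\cap L$ is bipartite and has at least three vertices, Euler's formula gives $\delta(H\cap L)\le4-2\chi$. Hence $\delta(H\cup L)\ge\delta(H)$. Now add the remaining sheets one by one.
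\end{proof}

\begin{proposition}\label{prop:lbt}
We have $e\ge2(d-1)(n-d)$, and equality implies that $G$ is $d$-colorable.
\end{proposition}

\begin{proof}
If $G$ is $d$-colorable, then $e-2(d-1)(n-d)=\sum_{i<j}\delta(G_{ij})\ge0$ by Lemma~\ref{lem:grow}.

In general we pass to a cover. A \emph{local coloring} at $v$ is a proper $d$-coloring of the join of $v$ with the graph of $X/v$. By (O2) and (O3), every proper coloring of a facet containing $v$ extends to a unique local coloring. For each cell $C$ and each of its $d!$ proper colorings, form a copy of $C$ with the vertices $(v,\kappa)$, where $\kappa$ is the local coloring at $v$ determined by the colored cell.

If local colorings at two vertices of a simplex $\tau$ agree on one facet containing $\tau$, then by (O2) they agree on all of them. So the cells containing a given copy of $\tau\ne\emptyset$ correspond bijectively to the cells containing $\tau$. A connected component of the new family is therefore a $d$-octahedration covering $X$, with $kn$ vertices and $ke$ edges for some $k\ge1$. It is properly colored by $(v,\kappa)\mapsto\kappa(v)$. Hence $e\ge2(d-1)(n-d/k)$. This proves the bound, and equality forces $k=1$.
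\end{proof}

Call $X$ \emph{tight} if equality holds. We then fix a $d$-coloring, and $\delta(G_{ij})=0$ for all $i,j$. So $\delta(H)\le0$ for every $H\subseteq G_{ij}$ that shares three vertices with a sheet. We call such an $H$ \emph{tight} if $\delta(H)=0$. Recall that a planar bipartite graph with $\delta=0$ and at least four vertices is a quadrangulation.

\begin{lemma}\label{lem:tight}
Let $X$ be tight.
\begin{enumerate}[label=(T\arabic*),nosep,leftmargin=3em]
\item All sheets are spherical, and the union of a connected family of sheets is tight.
\item The intersection of two tight subgraphs of $G_{ij}$ is tight if it shares three vertices with a sheet.
\item All links of dimension at least two are tight, and every clique of $G$ is a simplex.
\item No $G_{ij}$ contains $K_{3,4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(T1) follows from Lemma~\ref{lem:grow}. In (T2), the values of $\delta$ on the union and the intersection are non-positive and have sum zero.

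Each two-colored subgraph of a link $X/\tau$ is the union of a connected family of sheets. So it is tight, and so is the link. Tight subgraphs are induced, since an additional edge would increase $\delta$. Thus, if $\tau+u$ and $\tau+v$ are simplices and $uv$ is an edge, then $\tau+u+v$ is a simplex. Now (T3) follows by induction on the size of the clique.

For (T4), let $H$ be a copy of $K_{3,4}$ and let $L$ be a sheet containing one of its edges. As $\delta(H)=2$, the graph $H\cap L$ is just this edge. Then $\delta(H\cup L)=2+0-1>0$, a contradiction.
\end{proof}

\subsection{Iterative Construction of Tight Octahedrations}

A $d$-octahedron $M\subseteq G$ that is not a cell is called \emph{missing}. We cut a tight $X$ along missing octahedra and then identify the pieces.

\begin{lemma}\label{lem:label}
Let $X$ be tight and let $M\subseteq G$ be a $d$-octahedron. The cells can be labeled by $\mathbb{Z}_2$ so that the two cells at a facet have different labels exactly if the facet lies in $M$.
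\end{lemma}

\begin{proof}
For $d=2$ this is the Jordan curve theorem. Let $d\ge3$. For each vertex $v$ there is a labeling $s_v$ of the cells at $v$ that has the required property at all facets containing $v$. If $v\notin M$, take it constant. If $v\in M$, apply induction to $X/v$, using (T3). For an edge $uv$, the sum $s_u+s_v$ is constant on the cells containing $uv$ by (O2). Call this constant $\omega(uv)$. Every triangle lies in a cell, so $\omega$ sums to zero on every triangle.

It suffices to find $\pi:V(G)\to\mathbb{Z}_2$ with $\omega(uv)=\pi(u)+\pi(v)$ for all edges, because then the labelings $s_v+\pi(v)$ fit together. On a sheet $X/\sigma$ of $G_{12}$ we can take $\pi(u)=\omega(uw)$ for a fixed $w\in\sigma$. By (T1) and (T2), each sheet meets the union of the earlier ones in a quadrangulation, which is connected. So after adding constants these functions define $\pi$ on $G_{12}$.

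For a vertex $w$ of another color, $\omega(uw)+\pi(u)$ is constant as $u$ runs over the connected graph $G_{12}[N(w)]$. Let $\pi(w)$ be this constant. For an edge with both ends outside $G_{12}$, the required identity follows from a triangle with a vertex of color 1.
\end{proof}

\begin{lemma}\label{lem:cut}
If $X$ is tight and $M$ is missing, then $X$ is the connected sum along $M$ of two tight octahedrations, each of which has a vertex outside $M$.
\end{lemma}

\begin{proof}
For $k\in\mathbb{Z}_2$, let $X_k$ consist of $M$ and the cells with label $k$ in Lemma~\ref{lem:label}. All $d$-cliques of $M$ are facets of $X$ by (T3), so $X_k$ satisfies (O1).

The cells containing a simplex $\tau\not\subseteq M$ all have the same label. Hence (O2) holds for $\tau$, and the graphs of $X_0$ and $X_1$ intersect only in $M$. If $\tau\subseteq M$, then from any cell containing $\tau$ we can follow a sequence as in (O2) until we first reach a cell with a facet $\varphi$ such that $\tau\subseteq\varphi\subseteq M$. The label has not changed so far, and we can step to $M$. So $X_0$ and $X_1$ are $d$-colored octahedrations.

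Their numbers of vertices and edges satisfy $n_0+n_1=n+2d$ and $e_0+e_1=e+2d(d-1)$. By Proposition~\ref{prop:lbt} both are tight. Each contains a cell of $X$, which differs from $M$ and therefore has a vertex outside $M$.
\end{proof}

By repeated cutting, a tight $X$ becomes an iterated connected sum of tight pieces without missing octahedra. The pieces are arranged in a tree. Call a spherical quadrangulation \emph{prime} if each of its 4-cycles bounds a face.

\begin{proposition}\label{prop:prime}
A tight $d$-octahedration $X$ without missing octahedra is the $(d-2)$-fold suspension of a prime quadrangulation.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=2$ being clear. If two cells have the same vertices, then by (O1) and (O2) they are the only cells, and $X$ is the suspension of a 4-cycle. Assume that this is not the case.

It suffices to find a subgraph $Q*S\subseteq G$, where $Q$ is a spherical quadrangulation with at least five vertices and $S$ is a $(d-2)$-octahedron. Indeed, $F*S$ is then a cell for every 4-cycle $F$ of $Q$. The cells coming from the faces of $Q$ already cover each of their facets twice. By (O1) and (O2) there are no other cells, and so $Q$ is prime.

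Pick a vertex $w$ and cut the tight link $X/w$ into pieces. By induction, a leaf of the tree is a suspension with graph $P*S_0$, where $P$ is prime and $S_0$ is a $(d-3)$-octahedron. Either it is the only piece, or it has at least three cells, of which only one was created by cutting. So $P$ has two faces $F,F'$ such that $F*S_0$ and $F'*S_0$ are cells of $X/w$. Say that $P$ has the colors $1,2$ and $w$ has color 3.

\medskip\noindent\emph{Case 1: $P$ has a vertex of degree 2.}
The two faces at this vertex form a 4-cycle or a $K_{2,3}$. As $P$ is prime, this is all of $P$. So $F$ and $F'$ share a pair $A$ of opposite vertices, and the $(d-2)$-octahedron $S=S_0*A$ lies in two different cells $C,C'$ of $X$. Let $Q$ be the intersection of the sheets $X/\sigma$ over all maximal cliques $\sigma$ of $S$. Each of these sheets contains the distinct 4-cycles $C-S$ and $C'-S$. By (T1) and (T2), $Q$ is a spherical quadrangulation with at least five vertices. Clearly $Q*S\subseteq G$.

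\medskip\noindent\emph{Case 2: $P$ has minimum degree at least 3.}
Then $P$ has at least 8 vertices and 12 edges. A tight subgraph of $P$ with at least five vertices is a quadrangulation, and by primality all its faces are faces of $P$. Hence every tight proper subgraph of $P$ has at most four edges.

\begin{claim}\label{cl:twin}
For every maximal clique $\sigma$ of $S_0$ there is a vertex $w_\sigma\neq w$ of color 3 that is adjacent to all vertices of $P$ and of $\sigma$.
\end{claim}

\begin{claimproof}
Consider the 3-octahedration $Y=X/\sigma$ and its sheets $L_u=Y/u$, where $u$ has color 3. By (T3) we have $P\subseteq L_w$. Each face $D$ of $L_w$ belongs to a cell of $Y$, in which $w$ has an antipode $w_D$, and $D\subseteq L_{w_D}$. So the sheets $L_u$ with $u\neq w$ cover $P$.

These sheets also form a connected family. Indeed, the family including $L_w$ is connected through cells of $Y$, so it suffices to connect the vertices $w_D$ while avoiding $w$. If two faces $D,D'$ share an edge $xy$, then the cells of $Y/xy$ are pairs of vertices arranged in a cycle. On this cycle the neighbors of $w$ are $w_D$ and $w_{D'}$, and the rest of the cycle joins them.

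Enumerate the family as $L_1,L_2,\dots$ and put $U_k=L_1\cup\dots\cup L_k$. Let $k$ be minimal with $P\subseteq U_k$. If $P\not\subseteq L_k$, then $P$ is the union of its proper subgraphs $P\cap U_{k-1}$ and $P\cap L_k$. By (T1) and (T2), each of them is tight or has at most two vertices. Then $P$ has at most eight edges, a contradiction. So $P\subseteq L_k$, and the vertex defining $L_k$ is as required.
\end{claimproof}

One color class of $P$ has at least four vertices. By (T4), at most two vertices of color 3 are adjacent to all of them. Hence $w'=w_\sigma$ does not depend on $\sigma$, and we can take $Q=P$ and $S=S_0*\{w,w'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxed}]
The lower bound is Proposition~\ref{prop:lbt}, and we have seen that (a) implies (b). Lemma~\ref{lem:cut} and Proposition~\ref{prop:prime} show that every tight octahedration $X$ is a sum as in (c). It remains to realize such a sum $X$, with any prescribed outer cell $C$, as the octahedration of Proposition~\ref{prop:nec}.

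For $d=2$ we use the classical segment theorem~\cite{FOP,HNZ}, see also~\cite{Felsner}: every plane quadrangulation is the touching graph of a generic dissection of a rectangle into rectangles, in which the outer vertices are the four sides and the inner faces are the rooms. For a suspension, multiply such a dissection by $[0,1]^{d-2}$ and add the missing outer panels.

Now let $X$ be the sum of $X_0$ and $X_1$ along $M$, with $C$ in $X_0$. By induction, realize $X_0$ with outer cell $C$ and $X_1$ with outer cell $M$. After permuting the coordinates, a coordinatewise monotone bijection maps the box of $X_1$ onto the closure of the room $M$ of $X_0$, so that each outer panel goes into the wall of the same name. We can choose the bijection so that all new positions are generic. Inserting the inner panels of $X_1$ in this way gives a generic boxed Plattenbau with the required rooms. By Proposition~\ref{prop:nec}, its touching graph is the graph of $X$.
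\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
We find the cells as in~\cite[Section~4]{FKU}. By (Q2), the triangles at each edge have a cyclic order. Take the two oriented sides of every triangle, and at each edge glue the facing sides of consecutive triangles. This produces closed oriented triangulated surfaces. Their vertices correspond to the pairs formed by a vertex $v$ and a face of $SQ(v)$, so each has four distinct neighbors. By Euler's formula every component is an octahedron. Its six vertices are distinct in $G$, since any two of them lie on a facial 4-cycle of some $SQ(v)$.

With these octahedra as cells, the link of $v$ is $SQ(v)$. So (O1)--(O3) hold, and Theorem~\ref{thm:boxed} applies.
\end{proof}

\subsection{Comments on Related Work}

Generic boxed Plattenbauten in $\RR^d$ are the $d$-floorplans of Bonichon, Muller, and Tanasa~\cite{BMT}, who construct a generating tree for them and relate them to $d$-permutations. That the walls at a corner of a room are ordered transitively is shown there, and for $d=3$ in~\cite{FKU}. A geometric decomposition of a given Plattenbau in $\RR^3$ by substitution into rooms appears in~\cite[Section~4.1]{FKU}. Here the decomposition is derived from the number of edges, before any geometry is available.

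The proof follows the pattern of Kalai's proof of the lower bound theorem~\cite{Kalai}: glue links, then cut along missing faces. Balanced simplicial versions of that theorem are due to Klee and Novik~\cite{KN}, and the quantity $\delta$ is the count underlying the bipartite rigidity of Kalai, Nevo, and Novik~\cite{KNN}. In our setting Euler's formula takes the place of rigidity theory. The cover in Proposition~\ref{prop:lbt} is an analogue of the unfolding of Izmestiev and Joswig~\cite{IJ}.

\section{Conclusions}

We have shown that 3-colorable planar graphs have generic representations by nearly square rectangles, but in general no proper representations. We have also identified the graphs of generic boxed Plattenbauten, in all dimensions, as the extremal cases of a lower bound theorem.

We do not know whether Theorem~\ref{thm:square} holds with exact squares. Our proof does not give this, because rectangles may collapse to points and additional intersections may appear as $\varepsilon$ tends to $0$. In view of Theorem~\ref{thm:proper}, it would also be interesting to know which planar graphs do have proper representations, and in particular whether all triangle-free ones do.

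\end{document}
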